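\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\cS}{\check{\mathbf{\Sigma}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title[Duality for Clarke mirror pairs without degenerations]{Irregular Hodge number duality for Clarke mirror pairs without degenerations}
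\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harder and Lee that the orbifold irregular Hodge numbers of a stacky Clarke mirror pair are dual. We compute the filtered twisted cohomology of each member of the pair by an explicit Koszul complex. A filtered change of basis then makes this complex symmetric in the two fans. The proof uses Demazure vanishing and Hochster's theorem on semigroup rings. It needs no degeneration, no tropical geometry, and no $E_1$-degeneration theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Batyrev and Borisov \cite{BB} showed that $d$-dimensional Calabi--Yau complete intersections $X$ and $\check X$ attached to dual nef partitions satisfy
\begin{equation}\label{e:bb}
h^{p,q}_{\mathrm{st}}(X)=h^{d-p,q}_{\mathrm{st}}(\check X).
\end{equation}
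Outside the Calabi--Yau setting, a mirror is usually a Landau--Ginzburg model, that is, a variety or stack with a regular function. The place of the Hodge filtration is then taken by the irregular Hodge filtration on twisted de Rham cohomology \cite{Yu,ESY,KKP}. Clarke \cite{Clarke} observed that many toric mirror constructions come from two fans whose supports pair nonnegatively. Harder and Lee \cite{HL} proved the analogue of \eqref{e:bb} for such pairs, allowing the fans to be stacky. From it they deduced \eqref{e:bb} itself, Berglund--H\"ubsch--Krawitz duality, and a conjecture of Katzarkov, Kontsevich, and Pantev for toric nef complete intersections.

Their proof degenerates each Landau--Ginzburg model to a union of simpler ones. It develops nearby cycles for twisted de Rham complexes, shows that the irregular Hodge numbers survive in the limit, and computes the limit by a sheaf on a tropical variety \cite[\S\S4, 5, 8, 9]{HL}. Wang \cite{WangStringy} has since recast the tropical complex as a Koszul--de Rham complex and extended the duality to non-simplicial fans. There the link between the complex and geometry still passes through the degeneration results of \cite{HL}. When one of the fans is $\{0\}$, Wang also gives a motivic derivation \cite{WangMotivic}. We know of no earlier proof of the general case that avoids the degeneration. The purpose of this article is to give one.

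\subsection{The duality theorem}
Let $M$ and $N$ be dual lattices of rank $d$. A \emph{stacky fan} $\bS$ in $N$ is a simplicial fan $\Sigma$ with a nonzero lattice vector chosen on each ray. We write $\bS[1]$ for the set of these vectors, $C$ for the support of $\Sigma$, and $T(\bS)$ for the associated toric Deligne--Mumford stack. Put
\[
\Delta=\bigcup_{c\in\Sigma}\mathrm{Conv}\big(\{0\}\cup(\bS[1]\cap c)\big).
\]
For a stacky fan $\cS$ in $M$ we define $\check C$ and $\check\Delta$ in the same way. The pair $(\bS,\cS)$ is \emph{Clarke dual} if both fans are quasiprojective and
\begin{enumerate}
\item $\langle m,n\rangle\geq0$ for all $m\in\check C$ and $n\in C$,
\item $\Delta$ and $\check\Delta$ are convex.
\end{enumerate}

For a Laurent polynomial $w=\sum u_ax^a\in\CC[M]$ and a subset $G\subseteq M_\RR$, let $w_G=\sum_{a\in G}u_ax^a$. We call $w$ \emph{nondegenerate} if, for every nonempty face $G$ of its Newton polytope, $w_G$ and $\rd w_G$ have no common zero on the torus. The potentials considered in \cite{HL} are
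\[
w(\cS)=1+\sum_{a\in\cS[1]}u_ax^a,\qquad w(\bS)=1+\sum_{b\in\bS[1]}v_by^b
\]
with general coefficients. They have Newton polytopes $\check\Delta$ and $\Delta$ by (2), they are regular on $T(\bS)$ and $T(\cS)$ by (1), and they are nondegenerate by Bertini's theorem. The following statement therefore contains \cite[Theorem 1.1]{HL}.

\begin{theorem}\label{t:main}
Let $(\bS,\cS)$ be a Clarke dual pair. Let $w\in\CC[M]$ and $\check w\in\CC[N]$ be nondegenerate, with Newton polytopes $\check\Delta$ and $\Delta$ respectively. Then for all $\lambda,\mu\in\QQ$,
\[
f^{\lambda,\mu}_\orb(T(\bS),w)=f^{d-\lambda,\mu}_\orb(T(\cS),\check w).
\]
\end{theorem}

The orbifold irregular Hodge numbers $f^{\lambda,\mu}_\orb$ are recalled in Section \ref{s:twisted}. The cones $C$ and $\check C$ may contain lines and may have any dimension.

\subsection{Outline of the proof of Theorem \ref{t:main}}
The proof takes place on one vector space,
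\[
K=\bigoplus_{\substack{m\in\check C\cap M,\ n\in C\cap N\\ \langle m,n\rangle=0}}x^my^n\otimes\wedge^\bullet M_\CC .
\]
It carries a Koszul differential $\delta$ built from $\bS$, a Koszul differential $\check\delta$ built from $\cS$, and the twisted differential $\nabla=\rd+\rd w\wedge$.

\subsubsection{Comparison results}
We prove two filtered isomorphisms,
\[
H^*_\orb(T(\bS),w)\cong H^*(K,\delta+\nabla)\cong H^*(K,\delta+\check\delta).
\]
For the first (Theorem \ref{t:resolution}), we resolve the twisted de Rham complexes of all sectors at once by sheaves without higher cohomology. The global sections of the resolution form $K$.

The second (Theorem \ref{t:change}) does the work of the degeneration. For each face of $\check C$, the components of $\nabla$ and those of $\check\delta$ make the span of the monomials in that face into a module over a polynomial ring, in two ways. Both modules are free, and they have the same underlying filtered vector space, so they are isomorphic. An induction on faces makes these isomorphisms compatible, and compatible isomorphisms commute with $\delta$.

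\subsubsection{Combinatorial duality}
Contraction with a volume form exchanges $\delta$ and $\check\delta$ (Proposition \ref{p:dual}), and the theorem follows.

\subsubsection{Sources of the ideas}
For dual reflexive Gorenstein cones, both complexes on $K$ are due to Borisov, the graded one in work with Mavlyutov \cite{BM,BorisovStringy}. Wang \cite{WangStringy} introduced their analogues for Clarke dual pairs, as complexes of sheaves on a fan. These are the works closest to this one. Contraction with a volume form is also the last step in \cite[\S5.2]{HL}.

For $\Sigma=\{0\}$, Theorem \ref{t:resolution} is Yu's comparison \cite[\S4]{Yu} of the irregular Hodge filtration with the Newton filtration of Adolphson and Sperber \cite{AS}. The local calculation in its proof rests on Danilov's description of toric forms \cite{Danilov}, and is akin to Borisov's string-differential forms \cite[\S9]{BorisovVertex}.

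Theorem \ref{t:change} has two models in the setting of Gorenstein cones. One is an isomorphism of Borisov and Horja (see \cite[Theorem 4.3]{BorisovStringy}), and the other is the treatment of subdivisions in \cite[Theorem 6.8]{BM}. Our induction on faces is a filtered form of the argument that classifies flabby locally free sheaves on a fan \cite{BBFK,BL}. Wang uses that classification to compare subdivisions. The proof of freeness follows Kouchnirenko \cite{Kou}.

What we add is the direct filtered resolution for an arbitrary Clarke dual pair, and the observation that a single filtered change of basis then replaces the degeneration. No result of \cite{HL} or \cite{WangStringy} is used.

\subsection{Structure of the article}
Section \ref{s:background} fixes definitions and proves a lemma on filtered modules. Section \ref{s:duality} introduces $K$, states the two comparison theorems, and deduces Theorem \ref{t:main}. Sections \ref{s:resolution} and \ref{s:change}, which are independent of each other, prove the comparison theorems.

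\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}\label{s:background}
From now on we fix a Clarke dual pair $(\bS,\cS)$ and a nondegenerate Laurent polynomial $w=\sum_{a\in\check\Delta\cap M}u_ax^a$ with Newton polytope $\check\Delta$. Fans are finite and consist of strongly convex rational cones. Complexes may be graded by $\QQ$, with differentials of degree $1$.

\subsection{Fans and their rings}\label{s:fans}
The convexity of $\Delta$ makes $C$ a convex polyhedral cone. Quasiprojectivity means that $\Sigma$ has a strictly convex support function. Equivalently, $\Sigma$ is the inner normal fan of a rational polyhedron in $M_\RR$.

Let $n\mapsto|n|$ be the function on $C$ that is linear on each cone and equals $1$ on $\bS[1]$. Let $c(n)$ be the smallest cone of $\Sigma$ containing $n$. Define $|m|$ for $m\in\check C$ likewise, so that
\[
t\check\Delta=\{m\in\check C : |m|\leq t\}\qquad(t\geq0).
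\]

Let $\Phi$ be the fan consisting of $\{0\}$ and the cones over those faces of $\check\Delta$ that miss the origin. Its support is $\check C$. If the facets that miss the origin are given by linear equations $\ell_i=1$, then $|m|=\max_i\ell_i(m)$ for nonzero $m\in\check C$. Hence
\begin{equation}\label{e:subadd}
|m+m'|\leq|m|+|m'|,\quad\text{with equality exactly when $m,m'$ lie in a common cone of $\Phi$.}
\end{equation}

For any fan $\Gamma$ in $M_\RR$, the \emph{face ring} $\CC[\Gamma]$ has a basis of monomials $x^m$ indexed by the lattice points in the support of $\Gamma$. Its product is
\[
x^m\star x^{m'}=\begin{cases}x^{m+m'}&\text{if $m,m'$ lie in a common cone of $\Gamma$,}\\0&\text{otherwise.}\end{cases}
\]
This ring is commutative and associative, since it embeds in $\prod_{\gamma\in\Gamma}\CC[\gamma\cap M]$. Below, $x^m\star x^{m'}$ always refers to $\check\Sigma$, and $y^n\star y^{n'}$ denotes the corresponding product for $\Sigma$.

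Besides basic toric geometry and commutative algebra, we use the following classical facts.

\begin{theorem}\label{t:facts}\leavevmode
\begin{enumerate}
\item \textup{(Demazure vanishing, \cite[Theorem 9.3.5]{CLS}.)} If $E$ is a nef, torus-invariant, $\QQ$-Cartier $\QQ$-divisor on a complete toric variety $X$, then $H^i(X,\cO_X(\lfloor E\rfloor))=0$ for $i>0$.
\item \textup{(\cite[Proposition 11.1.7]{CLS}.)} Every fan has a simplicial refinement which contains all of its simplicial cones and induces a projective morphism of toric varieties.
\item \textup{(Hochster \cite{Hochster}.)} For a strongly convex rational cone $\gamma\subseteq M_\RR$, the ring $\CC[\gamma\cap M]$ is Cohen--Macaulay of dimension $\dim\gamma$.
\end{enumerate}
\end{theorem}

\subsection{Orbifold twisted cohomology}\label{s:twisted}
We recall the definitions of \cite[\S\S2.4, 3.1]{HL}. Let $f$ be a regular function on a toroidal orbifold $Y$. Let $X\supseteq Y$ be a projective toroidal orbifold whose boundary $D=X\setminus Y$ is a divisor, and let $Z$ and $P$ be the zero and pole divisors of $f$ on $X$. The compactification is \emph{nondegenerate} if, in orbifold charts, $Z$ is smooth and $Z+D$ has normal crossings.\footnote{In \cite{HL}, $Z$ is also required to be irreducible. This already fails for most potentials on a curve, and it does not enter the construction. We omit it, as does \cite{WangCompact}.} The twisted de Rham complex
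\[
\DR=\big(\Omega^\bullet_X(\log D)(*P),\ \rd+\rd f\wedge\big)
\]
is the union of the subcomplexes $F^\lambda\DR$, $\lambda\in\QQ$, where
\[
F^\lambda\DR^k=\begin{cases}\Omega^k_X(\log D)(\lfloor(k-\lambda)P\rfloor)&\text{if }k\geq\lambda,\\0&\text{if }k<\lambda.\end{cases}
\]
These are sheaves of invariant forms in orbifold charts. Equivalently, a rational form is a section if it satisfies the indicated condition at the generic point of each prime divisor. By GAGA we may work in the Zariski topology. One sets $H^i(Y,f)=\mathbb{H}^i(X,\DR)$ and defines $F^\lambda H^i(Y,f)$ to be the image of $\mathbb{H}^i(X,F^\lambda\DR)$.

This filtered space is the same for all nondegenerate compactifications; see \cite{Yu,CY} for varieties and \cite{WangCompact} for orbifolds and stacks. That fact serves only to make the numbers in Theorem \ref{t:main} well defined. As in \cite{HL}, they will be computed on a toric compactification.

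For $c\in\Sigma$, let $Y_c$ be the corresponding orbit closure in the toric variety $T(\Sigma)$. The restriction of $w$ to $Y_c$ is $w_{c^\perp}$. Let $\Bx(\bS)$ be the set of lattice points of the form $\sum_{b\in\bS[1]\cap c}t_bb$ with $c\in\Sigma$ and $0\leq t_b<1$. The sectors of $T(\bS)$ are indexed by $g\in\Bx(\bS)$, and the sector of $g$ has coarse space $Y_{c(g)}$ and age $|g|$ \cite{BCS}.

\begin{defn}\label{d:orb}
The orbifold twisted cohomology is
\[
H^i_\orb(T(\bS),w)=\bigoplus_{g\in\Bx(\bS)}H^{i-2|g|}(Y_{c(g)},w_{c(g)^\perp}),\qquad i\in\QQ.
\]
Its subspace $F^\lambda$ is the sum of the subspaces $F^{\lambda-|g|}$ of the summands. With $\gr_F^\lambda=F^\lambda/F^{>\lambda}$, the orbifold irregular Hodge numbers are
\[
f^{\lambda,\mu}_\orb(T(\bS),w)=\dim\gr_F^\lambda H^{\lambda+\mu}_\orb(T(\bS),w).
\]
\end{defn}

\subsection{A lemma on filtered modules}\label{s:filtered}
Let $S$ be a polynomial ring over $\CC$ with its usual grading. Fix an integer $\nu>0$ such that $\nu|m|\in\ZZ$ for all $m\in\check C\cap M$. A \emph{filtered module} is an $S$-module $A$ with an exhaustive increasing filtration by finite-dimensional subspaces $A_{\leq t}$, $t\in\frac1\nu\ZZ$, such that $A_{\leq t}=0$ for $t<0$ and $S_1A_{\leq t}\subseteq A_{\leq t+1}$. A \emph{filtered isomorphism} is required to be bijective on each step of the filtration.

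We call $A$ \emph{free} if $\gr A$ is a free graded $S$-module of finite rank. In that case, lifts $e_i\in A_{\leq t_i}$ of a homogeneous basis satisfy $A_{\leq t}=\bigoplus_iS_{\leq t-t_i}e_i$. The degrees $t_i$ can be read off from the Hilbert series of $\gr A$. A free filtered module is therefore determined, up to filtered isomorphism, by the numbers $\dim A_{\leq t}$. We need a relative form of this remark.

\begin{lemma}\label{l:lift}
Let $A,B$ be free filtered modules, and let $\alpha:A\to Q$ and $\beta:B\to Q$ be maps of $S$-modules. Suppose that $\dim A_{\leq t}=\dim B_{\leq t}$ and $\alpha(A_{\leq t})=\beta(B_{\leq t})$ for all $t$. Then there is a filtered isomorphism of modules $\psi:A\to B$ with $\beta\psi=\alpha$.
\end{lemma}

\begin{proof}
By choosing images of basis elements, we obtain filtration-preserving module maps $\phi:A\to B$ and $\phi':B\to A$ with $\beta\phi=\alpha$ and $\alpha\phi'=\beta$. The endomorphism $\phi'\phi$ preserves the finite-dimensional spaces $A_{\leq t}$. So $A=A^0\oplus A^1$ as filtered modules, where $A^0$ is the generalized kernel of $\phi'\phi$ and $A^1$ is the sum of its other generalized eigenspaces. Decompose $B=B^0\oplus B^1$ in the same way using $\phi\phi'$.

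We have $\phi(A^1)\subseteq B^1$ and $\phi'(B^1)\subseteq A^1$, and the two composites are bijective on $A^1_{\leq t}$ and $B^1_{\leq t}$. Thus $\phi:A^1\to B^1$ is a filtered isomorphism. It follows that $\dim A^0_{\leq t}=\dim B^0_{\leq t}$ for all $t$. Both $A^0$ and $B^0$ are free, because a graded direct summand of a free graded $S$-module of finite rank is free. Hence there is a filtered isomorphism $\psi^0:A^0\to B^0$.

Finally, $\alpha=\alpha\phi'\phi$ vanishes on $A^0$, and $\beta=\beta\phi\phi'$ vanishes on $B^0$. So $\psi=\psi^0\oplus\phi|_{A^1}$ satisfies $\beta\psi=\alpha$.
\end{proof}

\section{Combinatorial and geometric duality}\label{s:duality}
In this section we define the complexes on $K$, prove their symmetry, and reduce Theorem \ref{t:main} to the two comparison theorems.

\subsection{The Koszul complexes of a Clarke dual pair}

\begin{defn}
Let $K=K(\bS,\cS)$ be the direct sum of the spaces $x^my^n\otimes\wedge^kM_\CC$, where $0\leq k\leq d$, $m\in\check C\cap M$, $n\in C\cap N$, and $\langle m,n\rangle=0$. Give such a summand the bidegree
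\begin{equation}\label{e:bidegree}
(\lambda,\mu)=\big(k+|n|-|m|,\ |m|+|n|\big)
\end{equation}
and the cohomological degree $\lambda+\mu=k+2|n|$. Let $F^\lambda K$ be the sum of the summands with $k+|n|-|m|\geq\lambda$. Writing $\iota_b$ for contraction with $b$, define
\begin{align}
\delta(x^my^n\otimes\omega)&=\sum_{b\in\bS[1]\cap m^\perp}x^m(y^b\star y^n)\otimes\iota_b\omega,\label{e:delta}\\
\check\delta(x^my^n\otimes\omega)&=\sum_{a\in\cS[1]\cap n^\perp}(x^a\star x^m)y^n\otimes a\wedge\omega,\label{e:cdelta}\\
\nabla(x^my^n\otimes\omega)&=x^my^n\otimes m\wedge\omega+\sum_{a\in\check\Delta\cap M\cap n^\perp}u_ax^{a+m}y^n\otimes a\wedge\omega.\label{e:nabla}
\end{align}
\end{defn}

The operators $\delta$ and $\check\delta$ have bidegree $(0,1)$. The operator $\nabla$ has cohomological degree $1$, and it preserves $F^\lambda K$ by \eqref{e:subadd}.

\begin{lemma}\label{l:square}
Both $\delta+\check\delta$ and $\delta+\nabla$ have square zero.
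\end{lemma}

\begin{proof}
We have $\delta^2=\check\delta^2=0$ because the face rings are commutative. We have $\nabla^2=0$ because $\nabla$ acts on the coefficient of $y^n$ as $\rd+\rd w_{n^\perp}\wedge$, where $\rd x^m=x^m\otimes m$.

Now compose $\delta$ with $\check\delta$ or with $\nabla$, in either order. The numbers $\langle m,b\rangle$, $\langle a,n\rangle$, and $\langle a,b\rangle$ are nonnegative, so in both orders the double sum runs over the pairs $(a,b)$ for which all three vanish. For such a pair, $\iota_b$ anticommutes with $a\wedge$. Likewise $\iota_b$ anticommutes with $m\wedge$ for $b\in m^\perp$. Hence $\delta$ anticommutes with $\check\delta$ and with $\nabla$.
\end{proof}

\subsection{Combinatorial duality}
Let $H^{\lambda,\mu}(\bS,\cS)$ be the part of $H^*(K,\delta+\check\delta)$ of bidegree $(\lambda,\mu)$.

\begin{proposition}\label{p:dual}
For all $\lambda,\mu\in\QQ$ we have $H^{\lambda,\mu}(\bS,\cS)\cong H^{d-\lambda,\mu}(\cS,\bS)$.
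\end{proposition}

\begin{proof}
Fix a generator $\mathrm{Vol}$ of $\wedge^dN$, and define an isomorphism $*:\wedge^kM_\CC\to\wedge^{d-k}N_\CC$ by
\[
*(m_1\wedge\dots\wedge m_k)=\iota_{m_1}\cdots\iota_{m_k}\mathrm{Vol}.
\]
Then $*(a\wedge\omega)=\iota_a(*\omega)$ for $a\in M$. For $b\in N$, the identities $b\wedge\iota_m\eta+\iota_m(b\wedge\eta)=\langle m,b\rangle\eta$ and $b\wedge\mathrm{Vol}=0$ give $*(\iota_b\omega)=b\wedge(*\omega)$. So the isomorphism
\[
K(\bS,\cS)\longrightarrow K(\cS,\bS),\qquad x^my^n\otimes\omega\longmapsto y^nx^m\otimes(*\omega),
\]
carries $\delta$ and $\check\delta$ to the operators $\check\delta$ and $\delta$ of the reversed pair. It sends the bidegree \eqref{e:bidegree} to $(d-k+|m|-|n|,\ |m|+|n|)=(d-\lambda,\mu)$.
\end{proof}

\subsection{Geometric duality}
The next two theorems are proved in Sections \ref{s:resolution} and \ref{s:change}.

\begin{theorem}\label{t:resolution}
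For each $i\in\QQ$ there is an isomorphism $H^i_\orb(T(\bS),w)\cong H^i(K,\delta+\nabla)$ which, for every $\lambda$, identifies $F^\lambda$ with the image of $H^i(F^\lambda K,\delta+\nabla)$.
\end{theorem}

\begin{theorem}\label{t:change}
There is an isomorphism of complexes $\Psi:(K,\delta+\check\delta)\to(K,\delta+\nabla)$ such that $\Psi(F^\lambda K)=F^\lambda K$ for every $\lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
The two theorems identify $H^*_\orb(T(\bS),w)$ with $H^*(K,\delta+\check\delta)$, filtered by the images of the cohomology of the subcomplexes $F^\lambda K$. The differential $\delta+\check\delta$ preserves the first component of the bidegree, and this grading splits the filtration. Therefore
\begin{equation}\label{e:formula}
f^{\lambda,\mu}_\orb(T(\bS),w)=\dim H^{\lambda,\mu}(\bS,\cS).
\end{equation}
The same formula for the reversed pair gives $f^{d-\lambda,\mu}_\orb(T(\cS),\check w)=\dim H^{d-\lambda,\mu}(\cS,\bS)$. Now apply Proposition \ref{p:dual}.
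\end{proof}

\begin{example}
Let $M=N=\ZZ$, $\bS[1]=\{b\}$, and $\cS[1]=\{a\}$, with $a,b>0$. Write $e$ for the generator of $\wedge^1M$. The only nonzero values of $\delta+\check\delta$ on the monomial basis are
\[
x^m\otimes1\longmapsto a\,x^{m+a}\otimes e\quad(m\geq0),\qquad y^n\otimes e\longmapsto b\,y^{n+b}\otimes1\quad(n\geq0).
\]
So the cohomology has a basis in two parts. The classes $x^m\otimes e$ with $0<m<a$ have bidegree $(1-\frac ma,\frac ma)$ and account for $H^1(\mathbb{A}^1,1+x^a)$. The classes $y^n\otimes1$ with $0<n<b$ have bidegree $(\frac nb,\frac nb)$ and account for the twisted sectors of $[\mathbb{A}^1/\mu_b]$. Mirror symmetry exchanges the two parts.
\end{example}

\begin{remark}
The proof recovers two known results. First, the left side of \eqref{e:formula} involves $\cS$ only through $\check\Delta$, while the right side does not involve $w$. Together with the duality, this shows that the numbers depend only on $(\Delta,\check\Delta)$; compare \cite[Theorem 1.1]{WangStringy}. Second, Theorem \ref{t:change} makes $F^\lambda K$ a direct summand of the complex $(K,\delta+\nabla)$, so its cohomology injects into that of $K$. By Section \ref{s:resolution}, this is the $E_1$-degeneration property of \cite{ESY} for the models at hand.
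\end{remark}

\section{A Koszul resolution of the twisted de Rham complex}\label{s:resolution}
In this section we prove Theorem \ref{t:resolution}. We choose a toric compactification, list the sections of the filtered de Rham complexes on each affine chart, and recognize them as the cohomology of $\delta$.

\subsection{A toric compactification}

\begin{lemma}\label{l:compact}
There is a complete, projective, simplicial fan $\overline\Sigma$ containing $\Sigma$ as a subfan, such that for each $\sigma\in\overline\Sigma$ some vertex $m_\sigma$ of $\check\Delta$ satisfies $\check\Delta\subseteq m_\sigma+\sigma^\vee$.
\end{lemma}

\begin{proof}
Write $\Sigma$ as the normal fan of a rational polyhedron. Intersect the polyhedron with a rational cube whose interior meets the relative interior of every face. The result is a $d$-dimensional polytope $\Pi$ whose normal fan contains $\Sigma$. The normal fan of $\Pi+\check\Delta$ is the common refinement of the normal fans of $\Pi$ and $\check\Delta$. It still contains $\Sigma$, because $C$ lies in the normal cone of $\check\Delta$ at the origin. Refine it by Theorem \ref{t:facts}(2) to obtain $\overline\Sigma$. Each cone of $\overline\Sigma$ lies in the normal cone of $\check\Delta$ at some vertex, as required.
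\end{proof}

For $\sigma\in\overline\Sigma$, let $\sigma_0$ be the face spanned by those rays of $\sigma$ that belong to $\Sigma$. Since $C$ is convex we have $\sigma_0\subseteq C$, and hence $\sigma_0\in\Sigma$. For $v\in\sigma$ we have $\langle m_\sigma,v\rangle=\min_{a\in\check\Delta}\langle a,v\rangle$. Thus
\begin{equation}\label{e:msigma}
m_\sigma\leq0\text{ on }\sigma,\qquad m_\sigma=0\text{ on }\sigma_0.
\end{equation}

Let $X=T(\overline\Sigma)$, with affine charts $U_\sigma$. Let $D$ be the union of the invariant divisors whose rays are not in $\Sigma$. Then $X\setminus D=T(\Sigma)$, because every $\sigma_0$ is in $\Sigma$. For $c\in\Sigma$, let $X_c$ be the closure of $Y_c$ in $X$. We regard sheaves on $X_c$ as sheaves on $X$.

The variety $X_c$ meets $U_\sigma$ only if $c\subseteq\sigma_0$, and then $X_c\cap U_\sigma=\operatorname{Spec}\CC[\sigma^\vee\cap c^\perp\cap M]$. The function $x^{-m_\sigma}w_{c^\perp}$ is regular on this chart. On the orbit of a cone $\sigma'$ with $c\subseteq\sigma'\subseteq\sigma$, it restricts to $x^{-m_\sigma}w_G$, where $G$ is the face $\check\Delta\cap(m_\sigma+\sigma'^\perp)$. As $w$ is nondegenerate, the zero divisor of this function is transverse to every orbit. Hence $X_c$ is a nondegenerate compactification of $(Y_c,w_{c^\perp})$, and its pole divisor is
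\begin{equation}\label{e:pole}
P_c=\operatorname{div}(x^{-m_\sigma})\quad\text{on }X_c\cap U_\sigma.
\end{equation}
In other words, $P_c$ is the nef Cartier divisor with polytope $\check\Delta\cap c^\perp$. We write $\DR_c$ for the twisted de Rham complex on $X_c$.

\subsection{Sections on the charts}
For $t\in\QQ$, put $\cL_c(t)=\cO_{X_c}(\lfloor tP_c\rfloor)$ if $t\geq0$, and $\cL_c(t)=0$ if $t<0$. The description of $P_c$ and Theorem \ref{t:facts}(1) give, for all $t$,
\begin{equation}\label{e:global}
H^0(X,\cL_c(t))=\bigoplus_{\substack{m\in\check C\cap c^\perp\cap M\\|m|\leq t}}\CC x^m,\qquad H^i(X,\cL_c(t))=0\quad(i>0).
\end{equation}

We identify $m\in c^\perp\cap M$ with $\rd\log x^m$, so that the forms on the dense orbit of $X_c$ are $\CC[c^\perp\cap M]\otimes\wedge^\bullet c^\perp_\CC$. The sections of $\cL_c(t)$ and of $F^\lambda\DR_c^k$ over $U_\sigma$ split into weight spaces for the torus, indexed by $m\in M$. If $m\in tm_\sigma+\sigma^\vee$, then $m\geq0$ on $\sigma_0$ by \eqref{e:msigma}, so $\sigma_0\cap m^\perp$ is a cone of $\Sigma$.

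\begin{lemma}\label{l:local}
Let $c\in\Sigma$, $\sigma\in\overline\Sigma$, $t\geq0$, and $m\in M$, and put $\tau=\sigma_0\cap m^\perp$. If
\begin{equation}\label{e:occurs}
m\in tm_\sigma+\sigma^\vee\qquad\text{and}\qquad c\subseteq\tau,
\end{equation}
then the weight $m$ parts of $\Gamma(U_\sigma,\cL_c(t))$ and $\Gamma(U_\sigma,F^{k-t}\DR^k_c)$ are $\CC x^m$ and $x^m\otimes\wedge^k\tau^\perp_\CC$ respectively. Otherwise both are zero.
\end{lemma}

\begin{proof}
Both vanish unless $c\subseteq\sigma_0$ and $m\in c^\perp$, that is, unless $c\subseteq\tau$. Assume this. The claim for $\cL_c(t)$ then follows from \eqref{e:pole}.

Let $0\neq\omega\in\wedge^kc_\CC^\perp$. We test $x^m\otimes\omega$ along the invariant prime divisors of $X_c\cap U_\sigma$. These correspond to the ray generators $v$ of $\sigma$ outside $c$.

If $v\notin\sigma_0$, the divisor lies in $D$. The invariant forms give a frame for the logarithmic forms there, so the condition is $\langle m-tm_\sigma,v\rangle\geq0$.

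If $v\in\sigma_0$, then $\langle m_\sigma,v\rangle=0$ and the form must be regular along the divisor. The form $\omega$ has at most a simple pole there, with residue a nonzero multiple of $\iota_v\omega$. So the condition is that $\langle m,v\rangle\geq0$, and that $\iota_v\omega=0$ in case of equality.

Together, these conditions say that $m\in tm_\sigma+\sigma^\vee$ and $\omega\in\wedge^k\tau^\perp_\CC$.
\end{proof}

\subsection{The resolution}
Define
\[
F^\lambda\cK=\bigoplus_{n\in C\cap N}\ \bigoplus_{k=0}^d\ \cL_{c(n)}(k+|n|-\lambda)\,y^n\otimes\wedge^kM_\CC,
\]
with the summand $(n,k)$ in degree $k+2|n|$. Each degree contains finitely many summands. For a local section $s$ of $\cL_{c(n)}(k+|n|-\lambda)$, put
\begin{align*}
\delta(s\,y^n\otimes\omega)&=\sum_b s|_{X_{c(n+b)}}\,y^{n+b}\otimes\iota_b\omega,\\
\nabla(s\,y^n\otimes\omega)&=y^n\,(\rd s+s\,\rd w_{c(n)^\perp})\wedge\omega,
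\end{align*}
where $b$ runs over the elements of $\bS[1]$ that share a cone with $n$.

By Lemma \ref{l:local}, restriction of functions maps $\cL_c(t)$ to $\cL_{c'}(t)$ for $c\subseteq c'$ in $\Sigma$. So $\delta$ is well defined and $\cO_X$-linear, and it preserves $k+|n|$. The operator $\nabla$ raises $k+|n|$ by one. It is well defined because $0\in\check\Delta\subseteq m_\sigma+\sigma^\vee$.

On monomial sections over $U_\sigma$, the two operators are given by \eqref{e:delta} and \eqref{e:nabla}, with $n$ and $b$ restricted to $\sigma_0$. All exponents $m$ that occur are nonnegative on $\sigma_0$. The proof of Lemma \ref{l:square} therefore applies, and $(F^\lambda\cK,\delta+\nabla)$ is a complex.

\begin{proposition}\label{p:resolution}
Sending a form $\eta$ in the summand $g$ to $y^g\eta$ defines a quasi-isomorphism
\[
\bigoplus_{g\in\Bx(\bS)}F^{\lambda-|g|}\DR_{c(g)}[-2|g|]\longrightarrow(F^\lambda\cK,\delta+\nabla).
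\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:local}, the formula defines a map of graded sheaves. It carries the twisted differential to $\nabla$. Grade the target by $p=k+|n|$, and the source by $p=k+|g|$. We claim that for each $p$ the source lands in the kernel of $\delta$ and maps isomorphically onto the cohomology of $\delta$. Granting this, the map is a morphism of complexes, and it is a quasi-isomorphism on the graded pieces of the decreasing filtration by $p$. That filtration is finite in each degree, so the proposition follows.

The claim concerns $\cO_X$-linear maps of coherent sheaves. We may thus check it on sections over $U_\sigma$, one weight $m$ at a time. Put $t=p-\lambda$. Both sides vanish unless $t\geq0$ and $m\in tm_\sigma+\sigma^\vee$. Assume this, and let $\tau=\sigma_0\cap m^\perp$. By Lemma \ref{l:local}, our map is the part of degree $p$ of the inclusion
\begin{equation}\label{e:koszul}
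\bigoplus_{g\in\Bx(\bS)\cap\tau}y^g\otimes\wedge^\bullet\tau^\perp_\CC\longrightarrow\Big(\CC[\tau\cap N]\otimes\wedge^\bullet M_\CC,\ \sum_{i=1}^ry^{b_i}\iota_{b_i}\Big),
\end{equation}
where $b_1,\dots,b_r$ are the elements of $\bS[1]\cap\tau$. Its image is killed by each $\iota_{b_i}$.

The $b_i$ are linearly independent, so
\[
\CC[\tau\cap N]=\bigoplus_{g\in\Bx(\bS)\cap\tau}y^g\,\CC[y^{b_1},\dots,y^{b_r}].
\]
Choose a complement to $\tau^\perp_\CC$ in $M_\CC$, with basis dual to the $b_i$. The right side of \eqref{e:koszul} becomes the tensor product of the left side with the Koszul complex of the variables of the polynomial ring $\CC[y^{b_1},\dots,y^{b_r}]$. This Koszul complex has cohomology $\CC\cdot1$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:resolution}]
For $m\in\check C$, the conditions $m\in c(n)^\perp$ and $\langle m,n\rangle=0$ are equivalent. So \eqref{e:global} shows that $\Gamma(X,F^\lambda\cK)=(F^\lambda K,\delta+\nabla)$, and that the terms of $F^\lambda\cK$ have no higher cohomology. Proposition \ref{p:resolution} now gives isomorphisms
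\[
\bigoplus_{g\in\Bx(\bS)}\mathbb{H}^{i-2|g|}\big(X_{c(g)},F^{\lambda-|g|}\DR_{c(g)}\big)\cong H^i(F^\lambda K,\delta+\nabla),
\]
compatible with the maps induced by decreasing $\lambda$. Cohomology on a noetherian space commutes with direct limits. Letting $\lambda\to-\infty$, we obtain $H^i_\orb(T(\bS),w)\cong H^i(K,\delta+\nabla)$. By Definition \ref{d:orb}, the image of the left side of the display in this limit is $F^\lambda$.
\end{proof}

\section{Twisted differentials and face rings}\label{s:change}
In this section we prove Theorem \ref{t:change}. The argument is purely algebraic.

\subsection{Two module structures}
Let $\theta$ be a face of the convex cone $\check C$, possibly $\check C$ itself. Let $R_\theta$ be the vector space with basis $x^m$, $m\in\theta\cap M$, and let $R_{\theta,\leq t}$ be spanned by the monomials with $|m|\leq t$. For a face $\theta'\subseteq\theta$, let $s\mapsto s|_{\theta'}$ be the projection $R_\theta\to R_{\theta'}$ that kills the monomials outside $\theta'$.

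A vector $\xi\in N_\CC$ defines a derivation of $\CC[M]$ by $\xi(x^m)=\langle m,\xi\rangle x^m$. Put $h=\sum_{a\in\cS[1]}x^a$, and define operators on $R_\theta$ by
\[
\check\delta_\xi(s)=\xi(h_\theta)\star s,\qquad \nabla_\xi(s)=\xi(s)+\xi(w_\theta)\,s.
\]
The last product is the ordinary product of Laurent polynomials. In each of these two families, the operators commute, depend linearly on $\xi$, and vanish for $\xi\in\theta^\perp$. By \eqref{e:subadd}, they raise the filtration by at most $1$. So they give $R_\theta$ two structures of filtered module over
\[
S_\theta=\operatorname{Sym}(N_\CC/\theta^\perp_\CC),
\]
which we denote $(R_\theta,\check\delta)$ and $(R_\theta,\nabla)$. A sum of two elements of $\theta$ lies in a face $\theta'$ exactly when both do. The projections $R_\theta\to R_{\theta'}$ therefore commute with $\check\delta_\xi$ and with $\nabla_\xi$.

\begin{lemma}\label{l:free}
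The filtered $S_\theta$-modules $(R_\theta,\check\delta)$ and $(R_\theta,\nabla)$ are free.
\end{lemma}

\begin{proof}
In both cases the associated graded module is the face ring $\CC[\Gamma]$ of a fan $\Gamma$ with support $\theta$, and $\xi$ acts as multiplication by $\xi(f)$ for some $f$ of degree $1$. For $\check\delta$, the fan $\Gamma$ consists of the cones of $\check\Sigma$ in $\theta$, and $f=h_\theta$. For $\nabla$, it follows from \eqref{e:subadd} that $\Gamma$ consists of the cones of $\Phi$ in $\theta$, and that $f$ is the degree $1$ part of $w_\theta$.

For each nonzero $\gamma\in\Gamma$, the form $\rd f_\gamma$ has no zero on the torus. In the first case this holds because the exponents of $f_\gamma$ are linearly independent. In the second case $f_\gamma=w_G$ for a face $G$ of $\check\Delta$ that misses the origin. Some $\xi$ equals $1$ on $G$, so $w_G=\xi(w_G)$ would vanish at any zero of $\rd w_G$, contrary to nondegeneracy.

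Consider the quotient $\CC[\gamma\cap M]$ of $\CC[\Gamma]$. Its spectrum is a union of torus orbits indexed by the faces $\gamma'$ of $\gamma$, and $\xi(f)$ restricts to $\xi(f_{\gamma'})$ on the orbit of $\gamma'$. So the functions $\xi(f)$ vanish simultaneously only at the fixed point. By the graded Nakayama lemma, $\CC[\gamma\cap M]$ is a finite $S_\theta$-module. By Theorem \ref{t:facts}(3), its depth at the irrelevant ideal is $\dim\gamma$.

Let $r=\dim\theta$. Call a cone of $\Gamma$ \emph{interior} if it is not contained in the relative boundary of $\theta$, and let $E_j=\bigoplus\CC[\gamma\cap M]$, summed over the interior cones of dimension $j$. Orient the cones, giving those of dimension $r$ a common orientation. The projections to facets, taken with incidence signs, form a sequence of $S_\theta$-modules
\begin{equation}\label{e:cellular}
0\longrightarrow\CC[\Gamma]\longrightarrow E_r\longrightarrow E_{r-1}\longrightarrow\cdots\longrightarrow E_0\longrightarrow0.
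\end{equation}
We check exactness one monomial $x^m$ at a time. The $x^m$-part of $E_\bullet$ has a basis indexed by the interior cones $\gamma$ containing $m$. The relative interiors of their tangent cones $\gamma+\RR m$ divide the relative interior of $\theta+\RR m$ into cells, and the $x^m$-part of $E_\bullet$ is the cellular complex computing the Borel--Moore homology of this set. The set is open and convex in $\RR^r$. Its Borel--Moore homology is thus spanned by the sum of the $r$-dimensional cells, which is the image of $x^m\in\CC[\Gamma]$. So \eqref{e:cellular} is exact.

Let $Z_j=\ker(E_j\to E_{j-1})$, with $Z_0=E_0$. The exact sequences $0\to Z_j\to E_j\to Z_{j-1}\to0$ give
\[
\operatorname{depth}Z_j\geq\min(j,\ \operatorname{depth}Z_{j-1}+1),
\]
where the zero module has infinite depth. By induction, $\operatorname{depth}Z_j\geq j$. Hence $\CC[\Gamma]=Z_r$ is a finite graded module of depth $r$ over a polynomial ring in $r$ variables. It is free by the Auslander--Buchsbaum formula.
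\end{proof}

\subsection{The change of basis}

\begin{proposition}\label{p:psi}
There are filtered isomorphisms of $S_\theta$-modules $\psi_\theta:(R_\theta,\check\delta)\to(R_\theta,\nabla)$, one for each face $\theta$ of $\check C$, such that $\psi_\theta(s)|_{\theta'}=\psi_{\theta'}(s|_{\theta'})$ whenever $\theta'\subseteq\theta$.
\end{proposition}

\begin{proof}
We use induction on $\dim\theta$. Suppose that compatible maps $\psi_{\theta'}$ have been chosen for the proper faces $\theta'$ of $\theta$. Consider the $S_\theta$-module $Q=\bigoplus_{\theta'\subsetneq\theta}(R_{\theta'},\nabla)$, which is zero if $\theta$ is the smallest face. We have module maps
\[
\alpha:(R_\theta,\check\delta)\to Q,\quad s\mapsto\big(\psi_{\theta'}(s|_{\theta'})\big)_{\theta'},\qquad\qquad
\beta:(R_\theta,\nabla)\to Q,\quad s\mapsto(s|_{\theta'})_{\theta'}.
\]
Let $Q_t$ be the space of families $(s_{\theta'})$, with $s_{\theta'}\in R_{\theta',\leq t}$, that are compatible with the projections. In such a family, the coefficient of $x^m$ is the same for all proper faces containing $m$, since an intersection of faces is a face. Hence $\beta(R_{\theta,\leq t})=Q_t$.

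The maps $\psi_{\theta'}$ and their inverses preserve the filtrations and commute with the projections, so together they map $Q_t$ onto itself. Hence $\alpha(R_{\theta,\leq t})=Q_t$ as well.

The two modules on $R_\theta$ are free by Lemma \ref{l:free}, and they have the same filtration. Lemma \ref{l:lift} gives a filtered isomorphism $\psi_\theta$ with $\beta\psi_\theta=\alpha$, which is the required compatibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:change}]
For $n\in C$, the set $\theta(n)=\check C\cap n^\perp$ is a face of $\check C$, because $n$ is nonnegative on $\check C$. By definition,
\[
K=\bigoplus_{n,k}R_{\theta(n)}\,y^n\otimes\wedge^kM_\CC,\qquad
F^\lambda K=\bigoplus_{n,k}R_{\theta(n),\,\leq k+|n|-\lambda}\;y^n\otimes\wedge^kM_\CC.
\]
Put $\Psi(s\,y^n\otimes\omega)=\psi_{\theta(n)}(s)\,y^n\otimes\omega$. This map is bijective, preserves the cohomological degree $k+2|n|$, and maps each $F^\lambda K$ onto itself.

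Let $e_1,\dots,e_d$ and $\xi_1,\dots,\xi_d$ be dual bases of $M$ and $N$. Formulas \eqref{e:delta}--\eqref{e:nabla} can be written as
\begin{align*}
\delta(s\,y^n\otimes\omega)&=\sum_{b\in\bS[1]}s|_{\theta(n)\cap b^\perp}\,(y^b\star y^n)\otimes\iota_b\omega,\\
\check\delta(s\,y^n\otimes\omega)&=\sum_{i=1}^d\check\delta_{\xi_i}(s)\,y^n\otimes e_i\wedge\omega,\\
\nabla(s\,y^n\otimes\omega)&=\sum_{i=1}^d\nabla_{\xi_i}(s)\,y^n\otimes e_i\wedge\omega,
\end{align*}
where $\theta(n)\cap b^\perp=\theta(n+b)$. Since the $\psi_\theta$ commute with the projections, $\Psi\delta=\delta\Psi$. Since they are module maps, $\Psi\check\delta=\nabla\Psi$. This proves Theorem \ref{t:change} and completes the proof of Theorem \ref{t:main}.
\end{proof}

\end{document}
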